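\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{question}[definition]{Question}
\newtheorem{fact}[definition]{Fact}

\newcommand{\announce}[2]{\par\medskip\noindent\textbf{#1.} #2\par\medskip}
\newcommand{\ZF}{\mathrm{ZF}}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\ZFR}{\mathrm{ZFR}}
\newcommand{\DC}{\mathrm{DC}}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\rest}{{\upharpoonright}}
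\newcommand{\cat}{{}^\frown}

\begin{document}
\title{Singular successors beyond choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that choiceless large cardinal axioms do not make the next cardinal regular. Each of the axioms asserting a Reinhardt, a rank-Berkeley, or a Berkeley cardinal is equiconsistent over ZF with its strengthening by ``$\lambda^+$ has countable cofinality'', where $\lambda$ is, respectively, the supremum of the critical sequence, the least rank-Berkeley cardinal, or the least Berkeley cardinal. Relative to I0, the same holds for an elementary embedding of $V_{\lambda+2}$ into itself. Hence the additional hypotheses in the measurability theorems of Woodin and Cutolo for $\lambda^+$ cannot be dropped.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\noindent Kunen \cite{kunen} proved in ZFC that there is no nontrivial elementary embedding $j:V\to V$. Woodin's proof of this theorem takes place on a single cardinal, the successor of the supremum $\lambda$ of the critical sequence of $j$. It uses choice twice: to make $\lambda^+$ regular, and to split its points of countable cofinality into many stationary sets. The structure theory of \emph{choiceless large cardinals} has mostly been developed in settings where the first conclusion survives and the second fails, so that $\lambda^+$ becomes measurable. In this article we show that the first conclusion can fail as well, at no cost in consistency strength (see Section \ref{sec:overview} for the statements). We begin with some background on the problem and on the method.

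\subsection{Regular cardinals above choiceless large cardinals}
In ZF, successor cardinals need not be regular \cite{fefermanlevy}, and Asper\'o asked whether a Reinhardt embedding guarantees any regular cardinal above $\lambda$. Goldberg \cite{goldberg} showed that it does: for a closed unbounded class of cardinals $\nu$, either $\nu$ or $\nu^+$ is measurable. Mohammd \cite{mohammd} located further regular cardinals. These results concern \emph{almost supercompact} cardinals and the cardinals above them, and do not say where the first regular cardinal above $\lambda$ lies. For the obvious candidate $\lambda^+$, positive results are known under additional hypotheses.

\begin{fact}[ZF]\label{fact:known}\leavevmode
\begin{enumerate}
\item[(1)] (Woodin; cf.\ \cite{dimonte,goldbergeven}.) If $\DC_\lambda$ holds and $\lambda$ is the supremum of the critical sequence of an elementary $j:V_{\lambda+2}\to V_{\lambda+2}$, then $\lambda^+$ is measurable.
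\item[(2)] (Cutolo \cite{cutolo}.) If $\lambda$ is a singular Berkeley cardinal and a limit of extendible cardinals, then $\lambda^+$ is measurable.
\item[(3)] (Goldberg \cite[Corollary 2.18]{goldberg}.) If $\delta$ is almost supercompact, then every successor cardinal above $\delta$ has cofinality at least $\delta$.
\end{enumerate}
\end{fact}

This leaves the problem of whether the embeddings alone make $\lambda^+$ measurable, or at least regular. We know of no earlier answer for any of the choiceless axioms. Much lower in the hierarchy, Hayut and Karagila \cite{hayutkaragila} obtained a critical cardinal with a singular successor. We give a negative answer for Reinhardt, rank-Berkeley and Berkeley cardinals, and for embeddings of $V_{\lambda+2}$.

\subsection{Forcing and renaming}
Small forcing cannot change the cofinality of a regular $\lambda^+$, so we have to force above the whole critical sequence. The difficulty is that the lifted embedding must map the extension to itself. Given a generic filter $G$, we need a generic filter which contains $j``G$ and generates \emph{the same} model as $G$.

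Our approach has a parallel in Osinski's characterisations of choiceless cardinals by compactness properties of logics \cite{osinski}. The key observation there is that, for a theory $T$, the fragment $j``T$ of $j(T)$ is a \emph{renamed copy} of $T$. A model of the fragment can therefore be renamed to a model of $T$ without changing its shape. Something similar holds for forcing conditions. For the posets we use, taking pointwise images under $j$ renames the whole poset to one of its cones. It thus renames a generic object to a generic object without changing the extension.

The posets are tree versions of Prikry forcing (cf.\ \cite{gitik}), guided by the $\omega$-club filter. Several ingredients come from earlier work. That the fixed points of $j$ contain an $\omega$-club is the heart of Woodin's proof. Prikry forcing at measurable successor cardinals, without choice, is familiar from the work of Henle \cite{henle} and Apter \cite{apter} under determinacy. Bagaria, Koellner and Woodin \cite{bkw} used a Prikry-like forcing with clubs to give a regular Berkeley cardinal itself cofinality $\omega$, and Proposition \ref{prop:berkeley-step} is an argument of the same kind. For the effect of forcing on the exacting analogues of these cardinals, see \cite{luckepoveda}.

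In ZF we do not know that the $\omega$-club filter is countably complete, so the Prikry property is not available. The forcing may collapse $\lambda^+$, and the new $\lambda^+$ may be regular again. We therefore repeat it $\omega$ many times and pass to a symmetric model in the spirit of Feferman and L\'evy. The remaining task is to extend $j$ to this model, which need not contain the sequence of generic objects, in such a way that Replacement holds for the extension of $j$.

\subsection{Overview of the results}\label{sec:overview}
Section \ref{sec:prelim} collects definitions and standard facts. Section \ref{sec:renaming} treats a single step of the forcing, and Section \ref{sec:model} builds the model. In Section \ref{sec:preservation} we prove the main result.

\announce{Theorem \ref{thm:main}}{Let $\eta$ be an infinite ordinal. There is a model $N$ of ZF between $V$ and a set-generic extension of $V$ such that $\cof(\eta^+)=\omega$ holds in $N$ and:
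\begin{enumerate}
\item[(1)] Every Reinhardt embedding of $V$ that fixes $\eta$ extends to a Reinhardt embedding of $N$.
\item[(2)] Every rank-Berkeley cardinal of $V$ is rank-Berkeley in $N$.
\item[(3)] Every Berkeley cardinal of $V$ is Berkeley in $N$.
\end{enumerate}}

The equiconsistencies follow as Corollary \ref{cor:equi}. In Section \ref{sec:I0} we obtain a local version from a hypothesis compatible with choice.

\announce{Corollary \ref{cor:I0}}{If $\ZFC+\mathrm{I0}$ is consistent, then so is ZF together with a nontrivial elementary $j:V_{\lambda+2}\to V_{\lambda+2}$ such that $\lambda=\kappa_\omega(j)$ and $\cof(\lambda^+)=\omega$.}

\section{Preliminaries}\label{sec:prelim}
We work in ZF. For an infinite ordinal $\eta$, we write $\eta^+$ for the least ordinal that does not inject into $\eta$. For a nontrivial elementary embedding $j$, let $\kappa_0(j)=\crit(j)$, $\kappa_{n+1}(j)=j(\kappa_n(j))$ and $\kappa_\omega(j)=\sup_n\kappa_n(j)$. The theory $\ZFR$ has a symbol $j$, contains ZF with Separation and Collection for formulas mentioning $j$, and says that $j:V\to V$ is nontrivial and elementary. We call such a $j$ a \emph{Reinhardt embedding}.

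A cardinal $\lambda$ is \emph{rank-Berkeley} if for all $\alpha<\lambda<\zeta$ there is an elementary $k:V_\zeta\to V_\zeta$ with $\alpha<\crit(k)<\lambda=k(\lambda)$. It is \emph{Berkeley} if for all $\alpha<\lambda$ and all transitive $X\ni\lambda$ there is an elementary $k:X\to X$ with $\alpha<\crit(k)<\lambda$. A nonzero ordinal with either embedding property is a limit of critical points of embeddings of limit ranks, and so is a cardinal. We therefore need not check separately that $\lambda$ remains a cardinal.

\begin{fact}[{Bagaria, Koellner, Woodin \cite[Lemma 3.4]{bkw}}]\label{fact:fix}
If $\lambda$ is Berkeley, $\alpha<\lambda<\zeta$ and $a\in V_\zeta$, then there is an elementary $k:V_\zeta\to V_\zeta$ with $\alpha<\crit(k)<\lambda$ and $k(a)=a$.
\end{fact}

The analogue for rank-Berkeley cardinals is folklore.

\begin{lemma}\label{lem:fix}
If $\lambda$ is rank-Berkeley, $\alpha<\lambda<\zeta$ and $\xi_1,\dots,\xi_r<\zeta$, then there is an elementary $k:V_\zeta\to V_\zeta$ with $\alpha<\crit(k)<\lambda$ which fixes $\lambda,\xi_1,\dots,\xi_r$.
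\begin{proof}
Fix $\alpha$ and $r$, and suppose that $(\zeta,\xi_1,\dots,\xi_r)$ is the lexicographically least counterexample. It is definable in $V_{\zeta+\omega}$ from $\alpha$ and $\lambda$. So it is fixed by any elementary $k:V_{\zeta+\omega}\to V_{\zeta+\omega}$ with $\alpha<\crit(k)<\lambda=k(\lambda)$. Then $k\rest V_\zeta$ shows that it is not a counterexample.
\end{proof}
\end{lemma}

We call $\zeta$ \emph{correct} if $V_\zeta\prec_{\Sigma_m}V$, where $m$ is large enough for the finitely many formulas used in the argument at hand. If $\zeta$ is sufficiently correct and $G$ is generic for some $\PP\in V_\zeta$, then $V_\zeta[G]=V[G]_\zeta$ and $\zeta$ is correct in $V[G]$. The amount of correctness needed for this does not depend on $\PP$. By a \emph{self-embedding} we mean an elementary $k:W\to W$, where either $W=V$ and $k$ is a Reinhardt embedding, or $W=V_\zeta$ for a correct $\zeta$.

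The forcing theorem and the factorisation of finite support iterations of length $\omega$ do not require choice. Neither do the following two facts.

\begin{fact}[Silver]\label{fact:silver}
Let $k:W\to W$ be a self-embedding with $k(\PP)=\PP$. If $G$ and $H$ are $\PP$-generic over $V$ and $k``G\subseteq H$, then $\tau^G\mapsto k(\tau)^H$ is an elementary embedding $W[G]\to W[H]$ extending $k$.
\end{fact}

\begin{fact}[cf.\ Grigorieff \cite{grigorieff}]\label{fact:VB}
If $B$ belongs to a set-generic extension of $V$, then $V(B)=\bigcup_\alpha L(\langle V_\alpha,B\rangle)$ is the least transitive model of ZF that includes $V$ and has $B$ as an element.
\end{fact}

Here $L(x)$ is the least inner model having $x$ as an element.

\section{Renaming generic sequences}\label{sec:renaming}
Throughout this section, $\theta$ is an uncountable regular cardinal. Let $F_\theta$ be the \emph{$\omega$-club filter}: a set $A\subseteq\theta$ belongs to $F_\theta$ if, for some club $C\subseteq\theta$, it contains every point of $C$ of cofinality $\omega$. In ZF this is a proper filter containing all tails of $\theta$. Also, the closure points of any increasing $h:\theta\to\theta$ form a club. We write $\Fix(h)=\{\alpha<\theta\colon h(\alpha)=\alpha\}$.

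\begin{definition}
A \emph{renaming} is a strictly increasing $h:\theta\to\theta$ with $\Fix(h)\in F_\theta$.
\end{definition}

\begin{lemma}\label{lem:renamings}\leavevmode
\begin{enumerate}
\item[(1)] If $h$ is a renaming, $F\supseteq F_\theta$ is a filter and $A\subseteq\theta$, then $A\in F$ if and only if $h``A\in F$.
\item[(2)] The increasing enumeration of any $A\in F_\theta$ is a renaming.
\item[(3)] If $k$ is a self-embedding with $k(\theta)=\theta$, then $k\rest\theta$ is a renaming.
\end{enumerate}
\begin{proof}
For (1), the sets $A$ and $h``A$ have the same intersection with $\Fix(h)$.

For (2), the enumeration $h$ has domain $\theta$ by regularity. If $\alpha\in A$ is a closure point of $h$, then $A\cap\alpha=h``\alpha$, and so $h(\alpha)=\alpha$. The set of such $\alpha$ is in $F_\theta$.

For (3), let $\alpha<\theta$ be a closure point of $k$, and suppose that $c:\omega\to\alpha$ is cofinal. Then $k(c)=k\circ c$ is cofinal in $k(\alpha)$ and takes values below $\alpha$. Hence $k(\alpha)=\alpha$.
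\end{proof}
\end{lemma}

\begin{definition}
Let $F\supseteq F_\theta$ be a proper filter on $\theta$. The poset $\PP(F)$ consists of the trees $T\subseteq\theta^{<\omega}$ which have a node $s$, the \emph{stem}, such that every node of $T$ is comparable with $s$, and $\{\alpha\colon t\cat\alpha\in T\}\in F$ whenever $s\subseteq t\in T$. It is ordered by inclusion.
\end{definition}

Two conditions with the same stem are compatible. The union of the stems in a generic filter is a cofinal function $b:\omega\to\theta$, which we also call generic. The filter can be recovered from $b$ as
\[
G_b=\{T\in\PP(F)\colon b\rest n\in T\text{ for all }n\},
\]
because for each $T$, densely many conditions either are contained in $T$ or have their stem outside $T$. We write $V[b]$ for $V[G_b]$.

Given $s\in\theta^{<\omega}$ and a family $\langle h_t\colon t\in\theta^{<\omega}\rangle$ of renamings, define a map $\pi$ on $\theta^{<\omega}$ by
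\[
\pi(\emptyset)=s,\qquad \pi(t\cat\alpha)=\pi(t)\cat h_t(\alpha).
\]
For a tree $T$, let $\pi[T]$ be the set of initial segments of members of $\pi``T$. Let $T_\pi=\pi[\theta^{<\omega}]$. For $b:\omega\to\theta$, let $\pi(b)=\bigcup_n\pi(b\rest n)$.

\begin{lemma}\label{lem:cone}
The map $T\mapsto\pi[T]$ is an isomorphism from $\PP(F)$ onto the cone below $T_\pi$. Consequently, if $b$ is generic, then $\pi(b)$ is generic, $T_\pi\in G_{\pi(b)}$ and $V[\pi(b)]=V[b]$.
\begin{proof}
The map $\pi$ is an isomorphism from $\theta^{<\omega}$ onto the set of nodes of $T_\pi$ extending $s$. For $t\in T$ we have
\[
\{\beta\colon\pi(t)\cat\beta\in\pi[T]\}=h_t``\{\alpha\colon t\cat\alpha\in T\}.
\]
By Lemma \ref{lem:renamings}(1), $T$ is a condition with stem $t$ if and only if $\pi[T]$ is a condition with stem $\pi(t)$. Since $T_\pi$ does not split below $s$, every condition $T'\subseteq T_\pi$ has a stem extending $s$. So $T'=\pi[T]$ for $T=\{t\colon\pi(t)\in T'\}$. The isomorphism lies in $V$, which gives the second statement.
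\end{proof}
\end{lemma}

We use this lemma in two ways. The first is homogeneity.

\begin{corollary}\label{cor:homog}
Let $b$ be $\PP(F_\theta)$-generic, $\varphi$ a formula and $a\in V$. Then $V[b]\models\varphi(a)$ if and only if every condition forces $\varphi(\check a)$.
\begin{proof}
Every condition $T$ is of the form $T_\pi$. Indeed, let $s$ be its stem and, recursively, let $h_t$ enumerate $\{\alpha\colon\pi(t)\cat\alpha\in T\}$. This is a renaming by Lemma \ref{lem:renamings}(2). So by Lemma \ref{lem:cone}, $V[b]$ is generated by a generic filter containing $T$. If $V[b]\models\varphi(a)$, then no $T$ can force $\neg\varphi(\check a)$. The converse is clear.
\end{proof}
\end{corollary}

The second is that embeddings lift without changing the model.

\begin{theorem}\label{thm:lift}
Let $k:W\to W$ be a self-embedding with $k(\theta)=\theta$, and let $b$ be $\PP(F_\theta)$-generic. Then $k\circ b$ is generic, $V[k\circ b]=V[b]$, and $k``G_b\subseteq G_{k\circ b}$. Hence $k$ extends to an elementary $k^+:W[b]\to W[b]$.
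\begin{proof}
Apply Lemma \ref{lem:cone} with $s=\emptyset$ and $h_t=k\rest\theta$ for all $t$, so that $\pi(b)=k\circ b$. The poset is definable from $\theta$, so $k$ fixes it. If $T\in G_b$, then $(k\circ b)\rest n=k(b\rest n)\in k(T)$ for all $n$, and so $k(T)\in G_{k\circ b}$. Now use Fact \ref{fact:silver}.
\end{proof}
\end{theorem}

For Berkeley cardinals we need lifts that fix prescribed sets of the extension.

\begin{proposition}\label{prop:berkeley-step}
Forcing with $\PP(F_\theta)$ preserves all Berkeley cardinals.
\begin{proof}
Let $\lambda$ be Berkeley and $\alpha<\lambda$. Suppose that a condition $T$ with stem $s$ forces that $\dot X$ is a transitive set containing $\lambda$. Take a correct $\zeta$ with $\lambda,\theta,\dot X\in V_\zeta$. By Fact \ref{fact:fix}, there is an elementary $k:V_\zeta\to V_\zeta$ with $\alpha<\crit(k)<\lambda$ which fixes $\langle\theta,s,\dot X\rangle$.

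Let $T'$ consist of the nodes of $T$ all of whose entries are fixed by $k$. Since $k(s)=s$ and $\Fix(k\rest\theta)\in F_\theta$, this is a condition. If $b$ is generic and $T'\in G_b$, then $k\circ b=b$. So $k^+$ maps $X=\dot X^{G_b}$ to $k(\dot X)^{G_{k\circ b}}=X$. Thus $k^+\rest X$ is an elementary embedding $X\to X$ in $V[b]$ with critical point $\crit(k)$. By density, $\lambda$ is Berkeley in every generic extension.
\end{proof}
\end{proposition}

\section{A model with a singular successor}\label{sec:model}
Fix an infinite ordinal $\eta$. In any model of ZF, define a poset $\QQ(\eta)$ as follows. Let $\theta=\cof(\eta^+)$. If $\theta>\omega$, then $\QQ(\eta)=\PP(F_\theta)$. If $\theta=\omega$, then $\QQ(\eta)$ is trivial, and we let its generic sequence be constantly $0$. In both cases, the $\eta^+$ of the ground model has cofinality $\omega$ in the extension.

Let $\RR=\RR(\eta)$ be the finite support iteration of length $\omega$ which at each stage forces with $\QQ(\eta)$, as computed in the model reached so far. Let $\RR_n$ consist of its first $n$ stages. We use the canonical names for the iterands, so that $\langle\RR_n\colon n<\omega\rangle$ is definable from $\eta$.

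Let $G$ be $\RR$-generic, and let $G_n$ be its restriction to $\RR_n$. Put
\[
M_n=V[G_n],\qquad \theta_n=\cof(\eta^+)^{M_n}.
\]
Thus $M_0=V$ and $M_{n+1}=M_n[b_n]$ for a generic $b_n:\omega\to\theta_n$. Fix an ordinal $\Theta$ which $\RR$ forces to be an upper bound for all $\theta_n$. Our model is
\[
N=V(B),\qquad\text{where }B=\bigcup_{n<\omega}({}^\omega\Theta)^{M_n}.
\]
We write $N_\beta$ for the set $V_\beta$ as computed in $N$.

Each $b_n$ is in $B$. So $M_n\subseteq N$ and $N=M_n(B)$ for all $n$. Moreover, the tail of $G$ is generic over $M_n$ for $\RR(\eta)^{M_n}$, and every such generic tail completes $G_n$ to an $\RR$-generic filter. In particular, \emph{$N$ is also obtained by carrying out the construction over $M_n$, with the same $\eta$, $\Theta$ and $B$.}

Every element of $L(\langle V_\alpha,B\rangle)$ is definable over a level of this model from $V_\alpha$, $B$, and finitely many ordinals, elements of $V_\alpha$ and elements of $B$. Finitely many elements of $B$ can be replaced by their interleaving, which is again in $B$. The formula, the level, the set $V_\alpha$ and the remaining parameters form a tuple $v\in V$. Evaluating such definitions gives a function $\Phi$, definable in $N$ from $B$ alone, such that
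\[
N=\{\Phi(v,c)\colon v\in V,\ c\in B\}.
\]
Tuples are not ordinals, so we may also stipulate that $\Phi(\beta,c)=N_\beta$ for ordinals $\beta$.

Truth in $N$ can be computed in every $M_n$ by the same formula.

\begin{lemma}\label{lem:truth}
For each formula $\varphi$ there is a formula $\varphi^*$ such that for all $n$ and all $a\in M_n$:
\[
N\models\varphi(a,B)\quad\text{if and only if}\quad M_n\models\varphi^*(a,\eta,\Theta).
\]
\begin{proof}
Let $\varphi^*(a,\eta,\Theta)$ say that every condition of $\RR(\eta)$ forces $\check V(\dot B)\models\varphi(\check a,\dot B)$. The direction from right to left holds because $N$ results from the construction over $M_n$.

Let $a\in M_m$. In $M_m$, the iteration factors as $\QQ(\eta)*\dot\RR(\eta)$, and the final model is the same whether it is built before or after the first step. So $M_m\models\varphi^*(a,\eta,\Theta)$ if and only if, in $M_m$, every condition of $\QQ(\eta)$ forces $\varphi^*(\check a,\check\eta,\check\Theta)$. By Corollary \ref{cor:homog}, this is equivalent to $M_{m+1}\models\varphi^*(a,\eta,\Theta)$. Hence, for $a\in M_n$, the truth value of $\varphi^*(a,\eta,\Theta)$ is the same in all $M_m$ with $m\geq n$.

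Now suppose $N\models\varphi(a,B)$, and fix an $\RR_n$-name for $a$. Some $p\in G$ forces the statement about this name, and $p\in G_m$ for some $m\geq n$. Every generic completion of $G_m$ contains $p$ and evaluates the name to $a$. So $\varphi^*(a,\eta,\Theta)$ holds in $M_m$, and therefore in $M_n$.
\end{proof}
\end{lemma}

\begin{proposition}\label{prop:cof}
$N\models\cof(\eta^+)=\omega$.
\begin{proof}
Suppose $y=\Phi(v,c)$ is a subset of $\eta\times\eta$, and take $n$ with $c\in M_n$. Lemma \ref{lem:truth}, applied to ``$x\in\Phi(v,c)$'', shows that $y\in M_n$. So every well-ordering of $\eta$ in $N$ lies in some $M_n$. Writing $\nu_n=(\eta^+)^{M_n}$, we get $(\eta^+)^N=\sup_n\nu_n$.

The sequence $\langle\nu_n\colon n<\omega\rangle$ is in $V$. To see this, fix $n$. We claim that for all $m\leq n$, in $M_m$ every condition of $\RR_{n-m}(\eta)$ forces $\eta^+=\check\nu_n$. This is clear for $m=n$, and it passes from $m+1$ to $m$ by Corollary \ref{cor:homog}. The case $m=0$ defines $\nu_n$ in $V$, uniformly in $n$.

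If the sequence is not eventually constant, then it shows that $(\eta^+)^N$ has cofinality $\omega$ in $N$. Otherwise $(\eta^+)^N=\nu_n$ for some $n$, and $\nu_n$ has cofinality $\omega$ in $M_{n+1}\subseteq N$.
\end{proof}
\end{proposition}

The next lemma is the main step in extending embeddings to $N$. Note that neither side of its equivalence mentions the generic filter.

\begin{lemma}\label{lem:transfer}
Let $\varphi$ be a formula, and let $k:W\to W$ be a self-embedding fixing $\eta$ and $\Theta$. (If $W=V_\zeta$, the correctness required of $\zeta$ depends only on $\varphi$.) Then for all $v\in W$ and $c\in B$, we have $k\circ c\in B$ and
\[
N\models\varphi(v,c,B)\quad\text{if and only if}\quad N\models\varphi(k(v),k\circ c,B).
\]
\begin{proof}
Each $\RR_n$ is definable from $\eta$, and so is fixed by $k$. By induction on $n$, we find an $\RR_n$-generic filter $H_n$ with
\[
V[H_n]=M_n\qquad\text{and}\qquad k``G_n\subseteq H_n.
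\]
The case $n=0$ is trivial. Given $H_n$, Fact \ref{fact:silver} extends $k$ to an elementary embedding
\[
k_n:W[G_n]\to W[H_n]=W[G_n],\qquad k_n(\tau^{G_n})=k(\tau)^{H_n}.
\]
This is a self-embedding in the sense of $M_n$. It fixes $\eta$, and hence $\theta_n$. If $\theta_n=\omega$, the next step of the iteration is trivial. Otherwise we apply Theorem \ref{thm:lift} over $M_n$. It shows that $b'=k\circ b_n$ is $\QQ(\eta)^{M_n}$-generic over $M_n$, that $M_n[b']=M_{n+1}$, and that $k_n``G_{b_n}\subseteq G_{b'}$.

Since $V[H_n]=M_n$, the filters $H_n$ and $G_n$ evaluate the name of the $n$-th iterand to the same poset. So $H_{n+1}=H_n*G_{b'}$ is $\RR_{n+1}$-generic and generates $M_{n+1}$. If $(p,\dot q)\in G_{n+1}$, then $k(p)\in H_n$ and $k(\dot q)^{H_n}=k_n(\dot q^{G_n})\in G_{b'}$. Thus $k(p,\dot q)\in H_{n+1}$, which completes the induction.

Now take $n$ with $c\in M_n$. Then $k_n(c)=k\circ c$ is a function $\omega\to\Theta$ in $M_n$, and so lies in $B$. Treating $(v,c)$ as a single parameter in Lemma \ref{lem:truth}, we get
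\begin{align*}
N\models\varphi(v,c,B)&\iff W[G_n]\models\varphi^*(v,c,\eta,\Theta)\\
&\iff W[G_n]\models\varphi^*(k(v),k\circ c,\eta,\Theta)\\
&\iff N\models\varphi(k(v),k\circ c,B).
\end{align*}
The first and last steps use that $W[G_n]$ is $M_n$ or a correct rank initial segment of $M_n$. The middle step is the elementarity of $k_n$.
\end{proof}
\end{lemma}

\section{Reinhardt, rank-Berkeley and Berkeley cardinals}\label{sec:preservation}
We keep the notation of Section \ref{sec:model}. For a self-embedding $k:W\to W$ fixing $\eta$ and $\Theta$, we extend $k$ by the rule
\begin{equation}\label{eq:star}
k^*(\Phi(v,c))=\Phi(k(v),k\circ c)\qquad(v\in W,\ c\in B).
\end{equation}
The map $k$ commutes with forming finite tuples, and composition with $k$ commutes with interleaving. So Lemma \ref{lem:transfer} also applies to statements about finitely many pairs $(v_i,c_i)$. Applied to ``$\Phi(v_1,c_1)=\Phi(v_2,c_2)$'', it shows that $k^*$ is well defined. Applied to ``$\Phi(v,c)=w$'' for $w\in W$, it shows that $k^*$ agrees with $k$ wherever both are defined.

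\begin{lemma}\label{lem:local}
Let $k:V_\zeta\to V_\zeta$ be a self-embedding fixing $\eta$ and $\Theta$. Let $X=\Phi(u,d)$ be transitive, where $u\in V_\zeta$, $d\in B$, $k(u)=u$ and $k\circ d=d$. If $X\subseteq\Phi``(V_\zeta\times B)$, then $k^*\rest X$ is an elementary embedding $X\to X$ and belongs to $N$.
\begin{proof}
The function $k^*$ is definable in $N$ from the sets $k$ and $B$, so it is in $N$. Apply Lemma \ref{lem:transfer} to the statement
\begin{quote}
``$\Phi(v_1,c_1),\dots,\Phi(v_r,c_r)$ are elements of $\Phi(u,d)$, and they satisfy $\chi$ in $(\Phi(u,d),\in)$''.
\end{quote}
This is a single formula, with the G\"odel number of $\chi$ and the two finite tuples among its parameters. Since $\chi$, $u$ and $d$ are not moved, $k^*$ maps $X$ to $X$ and preserves every $\chi$.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:main}
Let $\eta$ be an infinite ordinal. There is a model $N$ of ZF between $V$ and a set-generic extension of $V$ such that $\cof(\eta^+)=\omega$ holds in $N$ and:
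\begin{enumerate}
\item[(1)] Every Reinhardt embedding of $V$ that fixes $\eta$ extends to a Reinhardt embedding of $N$.
\item[(2)] Every rank-Berkeley cardinal of $V$ is rank-Berkeley in $N$.
\item[(3)] Every Berkeley cardinal of $V$ is Berkeley in $N$.
\end{enumerate}
\begin{proof}
Let $N$ be the model of Section \ref{sec:model}, with $\Theta$ chosen least possible. Then $\Theta$ is definable in $V$ from $\eta$. The statement on $\eta^+$ is Proposition \ref{prop:cof}.

\medskip

For (1), let $j$ be a Reinhardt embedding with $j(\eta)=\eta$. Then $j(\Theta)=\Theta$. The map $j^*$ given by \eqref{eq:star} is defined on all of $N$ and extends $j$. It is elementary, by Lemma \ref{lem:transfer} applied to the formulas $\varphi(\Phi(v_1,c_1),\dots,\Phi(v_r,c_r))$.

It remains to verify Separation and Collection for formulas mentioning $j^*$. Given $\beta$, take $\gamma>\Theta$ with $N_\beta\subseteq\Phi``(V_\gamma\times B)$. By \eqref{eq:star}, $j^*\rest N_\beta$ is definable in $N$ from $\beta$, $B$ and the set $j\rest V_\gamma\in V$. So $j^*\rest N_\beta\in N$, and the structure $(N_\beta,\in,j^*\cap N_\beta)$ belongs to $N$.

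The model $V[G]$ satisfies ZF in the language with predicates for $V$ and $j$, and both $N$ and $j^*$ are definable there from $G$. By reflection in this model, any finitely many formulas are absolute between $(N,\in,j^*)$ and $(N_\beta,\in,j^*\cap N_\beta)$ for unboundedly many $\beta$. As these structures are elements of $N$, both schemes follow. So $(N,j^*)\models\ZFR$.

\medskip

For (2), let $\lambda$ be rank-Berkeley in $V$, and let $\alpha<\lambda<\beta$. Take a correct $\zeta>\beta,\eta,\Theta$ with $N_\beta\subseteq\Phi``(V_\zeta\times B)$. By Lemma \ref{lem:fix}, $V$ contains an elementary $k:V_\zeta\to V_\zeta$ with $\alpha<\crit(k)<\lambda$ which fixes $\lambda$, $\beta$, $\eta$ and $\Theta$. We have $N_\beta=\Phi(\beta,d)$, where $d$ is constantly $0$. By Lemma \ref{lem:local}, $k^*\rest N_\beta\in N$ is an elementary embedding $N_\beta\to N_\beta$. It agrees with $k$ on $\beta$, so it fixes $\lambda$ and has critical point $\crit(k)$.

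\medskip

For (3), let $\lambda$ be Berkeley in $V$, let $\alpha<\lambda$, and let $X\in N$ be transitive with $\lambda\in X$. Write $X=\Phi(u,d)$ and take $n$ with $d\in M_n$. By $n$ applications of Proposition \ref{prop:berkeley-step}, $\lambda$ is Berkeley in $M_n$.

We now regard $M_n$ as the ground model of the construction. Take $\zeta$ correct in $M_n$ and so large that $u,d,\eta,\Theta,\lambda\in(M_n)_\zeta$ and $X\subseteq\Phi``((M_n)_\zeta\times B)$. By Fact \ref{fact:fix} in $M_n$, there is an elementary $k:(M_n)_\zeta\to(M_n)_\zeta$ with $\alpha<\crit(k)<\lambda$ which fixes $\langle u,d,\eta,\Theta\rangle$. In particular, $k\circ d=k(d)=d$. Lemma \ref{lem:local}, applied over $M_n$, gives an elementary embedding $X\to X$ in $N$ with critical point $\crit(k)$.
\end{proof}
\end{theorem}

\begin{corollary}\label{cor:equi}
In each of the following pairs, the two theories are equiconsistent.
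\begin{enumerate}
\item[(1)] $\ZFR$, and $\ZFR+\cof(\kappa_\omega(j)^+)=\omega$.
\item[(2)] ZF with a rank-Berkeley cardinal, and ZF with a least rank-Berkeley cardinal $\lambda$ such that $\cof(\lambda^+)=\omega$.
\item[(3)] ZF with a Berkeley cardinal, and ZF with a least Berkeley cardinal $\lambda$ such that $\cof(\lambda^+)=\omega$.
\end{enumerate}
\begin{proof}
For (1), apply Theorem \ref{thm:main} with $\eta=\kappa_\omega(j)$. This ordinal is fixed by $j$, and $j^*$ has the same critical sequence as $j$.

For (3), we must make sure that no smaller Berkeley cardinal appears. Let $\lambda$ be the least ordinal that is Berkeley in some model $V(Y)$, with $Y$ in a set-generic extension of $V$. This can be expressed in $V$ using the forcing relation. Fix such $Y\in V[g]$. Apply Theorem \ref{thm:main} over $V(Y)$ with $\eta=\lambda$, taking $G$ generic over $V[g]$. In the resulting model $N$, the cardinal $\lambda$ is Berkeley and $\cof(\lambda^+)=\omega$. By Fact \ref{fact:VB}, $N=V(\langle Y,B\rangle)$, and $\langle Y,B\rangle\in V[g][G]$. So by the choice of $\lambda$, there is no smaller Berkeley cardinal in $N$. The proof of (2) is the same.
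\end{proof}
\end{corollary}

By Fact \ref{fact:known}(3), in these models no cardinal $\delta\leq\lambda$ is almost supercompact. Theorem \ref{thm:main} also preserves the singularity of $\lambda$, since $V\subseteq N$. So a singular Berkeley cardinal can have a singular successor, and the extendible cardinals cannot be omitted from Fact \ref{fact:known}(2). By the characterisations in \cite{osinski}, the chain compactness principles for rank types and for relation types likewise do not imply that $\lambda^+$ is regular.

\section{Embeddings of $V_{\lambda+2}$}\label{sec:I0}
We now show that $\DC_\lambda$ cannot be omitted from Fact \ref{fact:known}(1), assuming only the consistency of I0. An embedding of $V_{\lambda+2}$ does not act on the names needed for the construction above. But in a ground model of $\DC_\lambda$ we can force with an ultrafilter, and then one step suffices.

Assume $\ZF+\DC_\lambda$, and let $j:V_{\lambda+2}\to V_{\lambda+2}$ be nontrivial and elementary, with $\lambda=\kappa_\omega(j)$. Put $\kappa=\crit(j)$ and $\theta=\lambda^+$. By $\DC_\lambda$, the cardinal $\theta$ is regular and $F_\theta$ is $\theta$-complete. Also, every set is well-orderable or contains a copy of $\lambda$. No $V_\alpha$ with $\alpha<\kappa$ maps onto $\kappa$, so it follows that $|V_\kappa|=\kappa$. By elementarity, $|V_{\kappa_n(j)}|=\kappa_n(j)$ for all $n$, and hence $|V_\lambda|=\lambda$.

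Let $H$ be the set of all sets whose transitive closure has size at most $\lambda$, and let $\cH$ be the two-sorted structure $(H,\mathcal P(H),\in)$. Elements of $H$ are coded by elements of $V_{\lambda+1}$, and subsets of $H$ by sets of such codes. So $j$ induces an elementary embedding of $\cH$ into itself, which we also call $j$. As in Lemma \ref{lem:renamings}(3), $j\rest\theta$ is a renaming. Every $A\subseteq\theta$ agrees with $j(A)$ on $\Fix(j\rest\theta)$.

A set is \emph{positive} if it meets every member of $F_\theta$, and \emph{null} otherwise. For completeness we include the proof of the following.

\begin{lemma}[Woodin]\label{lem:atom}
There is a positive $S\subseteq\theta$ such that $U=\{A\subseteq\theta\colon S\setminus A\text{ is null}\}$ is an ultrafilter.
\begin{proof}
Otherwise, every positive set splits into two positive sets. Using $\DC_\lambda$, build sets $\langle S_t\colon t\in 2^{<\kappa}\rangle$ as follows. Let $S_\emptyset=\theta$. Partition $S_t$ into $S_{t\cat0}$ and $S_{t\cat1}$, both positive if $S_t$ is. Take intersections at limits.

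Level $\kappa$ of the image of this tree under $j$ partitions $\theta$ into $2^\kappa<\lambda$ pieces. So the piece indexed by some $t\in2^\kappa$ is positive. It is contained in $j(S_{t\rest\xi})$ for all $\xi<\kappa$, so each $S_{t\rest\xi}$ is positive. Hence the sets $A_\xi=S_{t\rest\xi}\setminus S_{t\rest(\xi+1)}$, for $\xi<\kappa$, are positive and pairwise disjoint.

Let $\langle A'_\xi\colon\xi<j(\kappa)\rangle$ be the image of this sequence under $j$. The positive set $A'_\kappa$ contains a fixed point $\alpha$ of $j$. By elementarity, $\alpha\in A_\xi$ for some $\xi<\kappa$. But then $\alpha\in j(A_\xi)=A'_\xi$, which is disjoint from $A'_\kappa$.
\end{proof}
\end{lemma}

Fix such $S$ and $U$. Then $U\supseteq F_\theta$ is $\theta$-complete, and $j(S)$ defines the same ultrafilter as $S$. The next lemma is the usual Prikry argument, arranged so that no trees have to be chosen.

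\begin{lemma}\label{lem:prikry}
$\PP(U)$ adds no subsets of $\lambda$.
\begin{proof}
For a sentence $\varphi$ of the forcing language, let $K_\varphi$ be the set of stems of conditions forcing $\varphi$. If $t\in K_\varphi$, then $t\cat\alpha\in K_\varphi$ for $U$-many $\alpha$.

Conversely, suppose $t\cat\alpha\in K_\varphi$ for $U$-many $\alpha$. Let $T_{\varphi,t}$ be the tree of all $u$ comparable with $t$ such that every initial segment of $u$ properly extending $t$ is in $K_\varphi$. This is a condition with stem $t$. Each of its extensions can be extended to a condition with stem in $K_\varphi$, and so is compatible with a condition forcing $\varphi$. Thus $T_{\varphi,t}$ forces $\varphi$, and $t\in K_\varphi$.

It follows that if $t\notin K_\varphi\cup K_{\neg\varphi}$, then the same holds for $U$-many immediate successors of $t$. In that case the nodes reachable from $t$ through such successors generate a condition with no extension deciding $\varphi$, which is impossible. So every $t$ lies in $K_\varphi$ or in $K_{\neg\varphi}$. It cannot lie in both, since conditions with the same stem are compatible.

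Now let $\dot x$ name a subset of $\lambda$, and let $T$ be a condition with stem $s$. For each $\xi<\lambda$ we have defined a canonical condition with stem $s$ deciding $\check\xi\in\dot x$. By $\theta$-completeness, the intersection of $T$ with all these conditions is a condition, and it decides $\dot x$.
\end{proof}
\end{lemma}

\begin{theorem}\label{thm:local}
Assume $\ZF+\DC_\lambda$, and let $j:V_{\lambda+2}\to V_{\lambda+2}$ be nontrivial and elementary with $\lambda=\kappa_\omega(j)$. Then there is a set-generic extension with the same $V_{\lambda+1}$ in which $\cof(\lambda^+)=\omega$ and $j$ extends to an elementary embedding of the new $V_{\lambda+2}$ into itself.
\begin{proof}
Let $b$ be $\PP(U)$-generic. By Lemma \ref{lem:prikry} and since $|V_\lambda|=\lambda$, the sets $V_{\lambda+1}$ and $H$ are unchanged. So $\theta$ is still $\lambda^+$, and $b$ is cofinal in it.

For $R\subseteq\theta^{<\omega}\times H$ in $V$, let
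\[
R^b=\{x\in H\colon(b\rest m,x)\in R\text{ for all sufficiently large }m\}.
\]
Every subset of $H$ in $V[b]$ is of this form. Indeed, given a name $\dot Y$, let $(t,x)\in R$ if some condition with stem $t$ forces $\check x\in\dot Y$. If $x\in\dot Y^{G_b}$, then $(b\rest m,x)\in R$ for all large $m$. If $x\notin\dot Y^{G_b}$, then for all large $m$ some condition with stem $b\rest m$ forces this, and so $(b\rest m,x)\notin R$.

We use these sets $R$ as names. Both they and the conditions are subsets of $H$, and being a condition is definable in $\cH$ from $S$. A condition $T$ forces $x\in R^{\dot b}$ if and only if densely many $T'\subseteq T$ satisfy $(t,x)\in R$ for all $t\in T'$ extending the stem of $T'$. We now follow the usual recursion, with quantifiers ranging over elements of $H$ and over names $R$. For each formula $\varphi$, this shows that the relation
\[
T\Vdash\text{``}\cH\models\varphi(\vec x,\vec R^{\dot b})\text{''}
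\]
is definable in the structure $\cH$ of $V$ from the parameter $S$. Since $j(S)$ defines the same ultrafilter, $j$ preserves this relation.

Let $b'=j\circ b$. By Lemma \ref{lem:cone}, $b'$ is $\PP(U)$-generic and $V[b']=V[b]$. As in Theorem \ref{thm:lift}, $j``G_b\subseteq G_{b'}$. Therefore
\[
x\mapsto j(x),\qquad R^b\mapsto j(R)^{b'}
\]
is a well-defined elementary embedding of $\cH^{V[b]}$ into itself, and it belongs to $V[b]$. It extends $j$, as one sees by taking $R=\theta^{<\omega}\times Y$ for $Y\in V$. Since $V_{\lambda+1}$ is a definable subset of $H$, it restricts to an elementary embedding of $V[b]_{\lambda+2}$ into itself.
\end{proof}
\end{theorem}

A suitable ground model is provided by the following result.

\begin{fact}[Schlutzenberg \cite{schlutzenberg}]
Assume ZFC and that I0 holds at $\lambda$. Then there is an inner model of $\ZF+\DC_\lambda$ that includes $V_{\lambda+1}$ and contains a nontrivial elementary embedding $j$ of its $V_{\lambda+2}$ into itself, with $\kappa_\omega(j)=\lambda$.
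\end{fact}

\begin{corollary}\label{cor:I0}
If $\ZFC+\mathrm{I0}$ is consistent, then so is ZF together with a nontrivial elementary $j:V_{\lambda+2}\to V_{\lambda+2}$ such that $\lambda=\kappa_\omega(j)$ and $\cof(\lambda^+)=\omega$.
\begin{proof}
Apply Theorem \ref{thm:local} over Schlutzenberg's model.
\end{proof}
\end{corollary}

\section{Open questions}
The construction in Section \ref{sec:model} controls one cardinal, and we do not know which cardinals it collapses. By Goldberg's theorem, the run of singular cardinals after $\lambda$ must end somewhere. There is also a concrete obstacle to making it long. If $j$ is discontinuous at an ordinal, then that ordinal cannot have cofinality $\omega$ in any model to which $j$ extends.

\begin{question}
Let $\lambda$ be the least rank-Berkeley cardinal. Can both $\lambda^+$ and $\lambda^{++}$ be singular? Must there be a regular cardinal between $\lambda$ and $\lambda^{+\lambda}$?
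\end{question}

Our results and Fact \ref{fact:known} do not cover the intermediate possibility.

\begin{question}
Can the successor of a rank-Berkeley cardinal be regular without being measurable?
\end{question}

Finally, we have not shown that a regular Berkeley cardinal stays regular in $N$.

\begin{question}
Can a club Berkeley cardinal have a singular successor?
\end{question}

\begin{thebibliography}{99}
\bibitem{apter} A.~W. Apter. AD and patterns of singular cardinals below $\Theta$. \emph{J. Symb. Log.} 61 (1996).
\bibitem{bkw} J.~Bagaria, P.~Koellner, and W.~H. Woodin. Large cardinals beyond choice. \emph{Bull. Symb. Log.} 25 (2019), 283--318.
\bibitem{cutolo} R.~Cutolo. Berkeley cardinals and the structure of $L(V_{\delta+1})$. \emph{J. Symb. Log.} 83 (2018).
\bibitem{dimonte} V.~Dimonte. I0 and rank-into-rank axioms. \emph{Boll. Unione Mat. Ital.} 11 (2018). arXiv:1707.02613.
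\bibitem{fefermanlevy} S.~Feferman and A.~L\'evy. Independence results in set theory by Cohen's method II. \emph{Notices Amer. Math. Soc.} 10 (1963).
\bibitem{gitik} M.~Gitik. Prikry-type forcings. In \emph{Handbook of Set Theory}. Springer, 2010.
\bibitem{goldbergeven} G.~Goldberg. Even ordinals and the Kunen inconsistency. arXiv:2006.01084.
\bibitem{goldberg} G.~Goldberg. Measurable cardinals and choiceless axioms. \emph{Ann. Pure Appl. Logic} 175 (2024). arXiv:2106.05916.
\bibitem{grigorieff} S.~Grigorieff. Intermediate submodels and generic extensions in set theory. \emph{Ann. of Math.} 101 (1975), 447--490.
\bibitem{hayutkaragila} Y.~Hayut and A.~Karagila. Critical cardinals. \emph{Israel J. Math.} 236 (2020). arXiv:1805.02533.
\bibitem{henle} J.~M. Henle. Magidor-like and Radin-like forcing. \emph{Ann. Pure Appl. Logic} 25 (1983).
\bibitem{kunen} K.~Kunen. Elementary embeddings and infinitary combinatorics. \emph{J. Symb. Log.} 36 (1971), 407--413.
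\bibitem{luckepoveda} P.~L\"ucke and A.~Poveda. The effects of forcing on exacting and ultraexacting cardinals. arXiv:2609.32338.
\bibitem{mohammd} M.~S. Mohammd. Reinhardt cardinals and eventually dominating functions. arXiv:2505.00637.
\bibitem{osinski} J.~Osinski. Compactness beyond choice and HOD. arXiv:2609.25291.
\bibitem{schlutzenberg} F.~Schlutzenberg. On the consistency of ZF with an elementary embedding from $V_{\lambda+2}$ into $V_{\lambda+2}$. \emph{J. Math. Log.} (2025). arXiv:2006.01077.
\end{thebibliography}

\end{document}
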